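\documentclass[12pt]{article}
\title{A short proof of the \textit{dfg}/\textit{fsg} decomposition for abelian groups definable in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\DeclareMathOperator{\st}{st}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
A group has \textit{dfg} (respectively \textit{fsg}) when the translates of some global type are all definable over (respectively finitely satisfiable in) one small model. Johnson and Yao proved that every abelian group $G$ definable in a $p$-adically closed field has a definable \textit{dfg} subgroup whose quotient is definable, definably compact and \textit{fsg}. We give a short proof. When $G$ is not definably compact, we send each point to a nearest point on a curve going to infinity, and take a limit of the remainder. The periods of the resulting function form a \textit{dfg} subgroup $H$, and after a finite correction the function is a definable section of $G \to G/H$. The argument needs neither the $p$-adic Peterzil--Steinhorn theorem nor codes for definable types.
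\end{abstract}

\section{Introduction}
This note concerns the structure of abelian groups definable in $p$-adically closed fields. A definable group has \emph{definable $f$-generics} (\textit{dfg}) if it carries a global type whose left translates are all definable over one small model. It has \emph{finitely satisfiable generics} (\textit{fsg}) if it carries a global type whose left translates are all finitely satisfiable in one small model. We give a new proof of the following result of Johnson and Yao \cite[Theorem~1.1]{JY}.

\begin{theorem} \label{main}
  Let $G$ be an abelian group definable in a $p$-adically closed field $M$. There is an exact sequence
  \[ 0 \to H \to G \to C \to 0 \]
  of groups and homomorphisms definable in $M$, in which $H$ has \textit{dfg}, and $C$ is definably compact and has \textit{fsg}.
\end{theorem}

The o-minimal model for this statement is due to Conversano and Pillay \cite{CP}. The proof in \cite{JY} repeatedly divides out a one-dimensional \textit{dfg} subgroup, and each step has three ingredients.
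\begin{enumerate}
\item A group which is not definably compact has a one-dimensional subgroup which is not definably compact. This is the $p$-adic Peterzil--Steinhorn theorem, proved in \cite[\S\S4--6]{JYnc} using $\mu$-stabilizers and a dp-rank argument about gaps in unbounded sets.
\item That subgroup has \textit{dfg}, by a dichotomy for one-dimensional groups; see \cite[Lemma~6.10]{JYnc}.
\item The quotient is definable, rather than merely interpretable. This is deduced from the coding of one-dimensional definable types by tuples from the field \cite[\S2.2]{JY}, later extended to all dimensions in \cite{AJ}.
\end{enumerate}
Theorem~\ref{main} has since been generalized to definably amenable groups by Pillay, Yao and Zhang \cite{PYZ}, who use the abelian case as an input. Zhang \cite{Z} extends this to $P$-minimal fields with definable Skolem functions. He too proves versions of (1)--(3), adapting the gap argument and coding one-dimensional types.

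We replace all three ingredients by one construction. Let $\gamma$ be a curve going to infinity in $G$, and let $r(x)$ be the difference between $x$ and a nearest point of $\gamma$. Put
\[ s(g) = \st \, r(g + \eps + \gamma(t)), \]
where $\eps$ is a generic infinitesimal of $G$, and $t$ is a far smaller infinitesimal of the field. Two short lemmas show that the periods of $s$ form a \textit{dfg} subgroup $H$, and that $s$ is essentially a section of $G \to G/H$. A third shows that the image of $s$ has smaller dimension than $G$. We never need to know that $H$ is one-dimensional or non-compact.

Several ideas are borrowed. Obtaining a subgroup from the translations which move a curve infinitesimally close to itself goes back to Peterzil and Steinhorn \cite{PSte}; see also \cite{PSta}. The induction, the extension lemma for \textit{dfg}, and the use of a section to move a type into a subgroup are as in \cite{JY}. That definably compact groups have \textit{fsg} is a theorem of Johnson \cite{J}, which \cite{JY} quotes. We include proofs of the extension lemma and of Johnson's theorem, so that only basic facts about $\Qp$ and the $\epsilon$-net theorem are assumed. The new part is the function $s$ and its analysis.

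\subsection{Outline}
Section~\ref{tools} collects known material on infinitesimals, definable compactness and extensions. Section~\ref{proof} constructs $s$ and proves Theorem~\ref{main}.

\subsection{Notation and conventions}
We write $\pCF$ for the theory of the field $\Qp$, and $p$-adically closed fields are its models. Definable sets live in powers of the field and may use parameters. All groups are abelian and written additively.

Fix $M \models \pCF$ and a monster model $\Mm \succeq M$, with valuation $v$ and value group $\Gamma$. We take $\Mm$ large enough that the $M$-definable global types form a small set. Global types are realized in a larger monster model $\Mm^* \succeq \Mm$. A definable set $X$ is identified with $X(\Mm)$, and $X^*$ means $X(\Mm^*)$. The letters $K$ and $N$ denote models with $M \preceq K, N \preceq \Mm^*$ which are small from the viewpoint of $\Mm^*$; for example, $\Mm$ is one. We abbreviate $\dcl(Na)$ to $N\gen{a}$. The valuation of a tuple is the least valuation of its coordinates. An \emph{infinitesimal over $N$} is a non-zero field element $t$ with $v(t) > v(N^\times)$.

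We use freely that definability of types is transitive: if $\tp(b/\Mm)$ and $\tp(a/\Mm\gen{b})$ are $M$-definable, then so is $\tp(f(a,b)/\Mm)$, for any $M$-definable function $f$.

\section{Tools} \label{tools}
Nothing in this section is new. Throughout it, $G$ is an $M$-definable abelian group of dimension $n$.

\subsection{Infinitesimals}
\begin{fact} \label{basic} ~
  \begin{enumerate}
  \item $\pCF$ has definable Skolem functions \cite{vdD}. Hence $\dcl(A)$ is a model, and equals $\acl(A)$, for every set $A$.
  \item Algebraic closure satisfies exchange, and so gives the usual dimension of tuples and definable sets. If $b$ is an $n$-tuple with $\dim(b/K) = n$, then any $K$-definable function defined at $b$ is defined and continuous on a neighborhood of $b$ \cite{SvdD}.
  \item $G$ has a unique Hausdorff group topology admitting a finite definable atlas $\phi_i : U_i \to O_i$, with each $O_i$ open in $\Mm^n$. The atlas can be chosen over $M$. (This is due to Pillay \cite{P}; see \cite[\S2.4]{JYnc}.)
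  \end{enumerate}
\end{fact}
Fix such an atlas. Through the charts, Fact~\ref{basic}(2) applies to functions to or from $G$. The balls around $0$ in one chart form an $M$-definable family, whose members we call the \emph{basic neighborhoods} of $0$.

For $x, y$ both in $G^*$ or both in $\Mm^*$, write $x \approx_N y$ if $x - y$ lies in every $N$-definable neighborhood of $0$. This equivalence relation respects addition and subtraction. We omit the subscript when $N = \Mm$. If $x \approx y$ for some $y$ in $G$ or $\Mm$, then $y$ is unique; it is the \emph{standard part} $\st(x)$.

The next lemma is well known; compare \cite[\S2.3]{JYnc}.
\begin{lemma} \label{one-types}
  Let $t \in \Mm^*$.
  \begin{enumerate}
  \item If $t$ is infinitesimal over $N$, then $\tp(t/N)$ is $\varnothing$-definable.
  \item If $\tp(t/\Mm)$ is definable and $v(t) \ge c$ for some $c \in \Gamma$, then $t$ has a standard part.
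  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item By quantifier elimination \cite{Mac}, it suffices to decide, definably in the coefficients of a non-zero $P \in N[X]$, whether $P(t)$ is a non-zero $k$th power. Let $\lambda X^j$ be the lowest term of $P$. Then $P(t)/\lambda t^j \approx_N 1$, so this ratio is a $k$th power by Hensel's lemma. Choose an integer $m \neq 0$ such that $t/m$ is a $k$th power. Then $P(t)$ is a non-zero $k$th power exactly when $\lambda m^j$ is.
  \item The $\Mm$-definable balls containing $t$ form a non-empty definable chain. It has no smallest member, since each ball is a union of $p$ smaller ones. In $\Qp$ such a chain is a neighborhood basis of a point, so the same holds in $\Mm$. \qedhere
  \end{enumerate}
\end{proof}

\begin{lemma} \label{perturb}
  Suppose $K \preceq N$, $b \in G(N)$, $\dim(b/K) = n$, and $b' \approx_N b$.
  \begin{enumerate}
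  \item $f(b') \approx_N f(b)$ for every $K$-definable function $f$ from $G$ to $G$ or to the field.
  \item $\tp(b'/K) = \tp(b/K)$.
  \item Every infinitesimal over $N$ is infinitesimal over $K\gen{b'}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) holds because $f$ is continuous at $b$. Applying it to characteristic functions gives (2). For (3), write a non-zero element of $K\gen{b'}$ as $f(b')$. Then $f(b) \ne 0$ by (2), so $v(f(b')) = v(f(b)) \in v(N^\times)$ by (1).
\end{proof}

\subsection{Heights and definable compactness}
A definable space is \emph{definably compact} if every downward directed definable family of non-empty closed sets has non-empty intersection. We use the exhaustion of $G$ from \cite[\S2.2]{JYnc}. For $c \ge 0$ in $\Gamma$, let
\[ O_{i,c} = \{ y \in \Mm^n : v(y) \ge -c, \text{ and } y' \in O_i \text{ whenever } v(y'-y) \ge c \}. \]
This is a bounded clopen subset of $\Mm^n$ contained in $O_i$. The sets $W_c = \bigcup_i \phi_i^{-1}(O_{i,c})$ are open, increase with $c$, and cover $G$. By transfer from $\Qp$, every non-empty definable subset of $\Gamma_{\ge 0}$ has a least element. So we can define the \emph{height} $\|x\|$ of $x \in G$ to be the least $c$ with $x \in W_c$. The height is an $M$-definable function.

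\begin{lemma} \label{height}
  Let $x \in G^*$.
  \begin{enumerate}
  \item If $x \approx g \in G$, then $\|x\| \le \|g\|$.
  \item If $\tp(x/\Mm)$ is definable and $\|x\| \le c$ for some $c \in \Gamma$, then $x$ has a standard part.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) holds because $W_{\|g\|}$ is a neighborhood of $g$. For (2), choose $i$ with $\phi_i(x) \in O_{i,c}^*$. By Lemma~\ref{one-types}(2), $\phi_i(x)$ has a coordinatewise standard part $y$. Then $y \in O_i$ by the definition of $O_{i,c}$, and $x \approx \phi_i^{-1}(y)$.
\end{proof}

The next lemma and its proof are Johnson's \cite{J}. It is the only place where we use that $\pCF$ is NIP \cite{B}. We also need the $\epsilon$-net theorem (\cite{HW}; see \cite[Chapter~5]{D} for measurability).
\begin{fact} \label{net}
  For all positive integers $d, k$ there is $m$ with the following property. Let $X, Y$ be Polish spaces, let $\nu$ be a Borel probability measure on $X$, and let $\mathcal{F}$ be the family of fibers in $X$ of a Borel subset of $X \times Y$. If $\mathcal{F}$ has VC-dimension at most $d$, then some set of at most $m$ points meets every member of $\mathcal{F}$ of measure at least $1/k$.
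\end{fact}

\begin{lemma} \label{compact}
  If the height is bounded on $G$, then $G$ is definably compact and has \textit{fsg}.
\end{lemma}
\begin{proof}
  Let the parameters defining $G$ and its atlas vary. We obtain a $\varnothing$-definable family of Hausdorff topological groups $G_z$ with atlases, which includes $G$, and in which every member has bounded height; all these conditions on $z$ are first-order. For $z$ in $\Qp$, the group $G_z(\Qp)$ is compact, being a finite union of continuous images of closed bounded sets. Definable compactness of $G$ follows by transfer.

  Now fix a formula $\varphi(x;y)$ and $k \geq 1$. For $z$ in $\Qp$, consider the translates of the subsets of $G_z(\Qp)$ defined by instances of $\varphi$. They form a Borel family by quantifier elimination, and its VC-dimension is bounded independently of $z$ by NIP. Applying Fact~\ref{net} to the normalized Haar measure, we get $m$, independent of $z$, such that the following holds in $\Qp$:
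  \begin{quote}
    There is $F \subseteq G_z$ with $|F| \le m$ such that, whenever $k$ instances of $\varphi$ cover $G_z$, all translates of one of them meet $F$.
  \end{quote}
  This is first-order, so it holds for $G$, with $F \subseteq G(M)$.

  Call a definable subset of $G$ \emph{thin} if one of its translates misses $G(M)$. Since $\varphi$ and $k$ were arbitrary, finitely many thin sets cannot cover $G$. So some global type on $G$ contains no thin set, and all its translates are finitely satisfiable in $M$.
\end{proof}

\subsection{Extensions}
Say that an $M$-definable group has \emph{\textit{dfg} over $M$} if it carries a global type all of whose translates are $M$-definable. The following is one direction of \cite[Lemma~2.3]{JY}, with the same proof.

\begin{lemma} \label{ext}
  Let $0 \to A \to B \overset{\pi}{\to} C \to 0$ be an $M$-definable exact sequence of abelian groups. If $A$ and $C$ have \textit{dfg} over $M$, then so does $B$.
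\end{lemma}
\begin{proof}
  Let $q_A$ and $q_C$ be witnesses, and let $f : C \to B$ be an $M$-definable section of $\pi$. Take $c \models q_C$, put $N = \Mm\gen{c}$, and take $a \models q_A|N$. For each formula $\varphi$, the $\varphi$-definitions of the translates of $q_A$ form a definable family of $M$-definable sets, which is finite by saturation. This finiteness passes to $N$, so the translates of $q_A|N$ by elements of $A(N)$ are also $M$-definable.

  Given $b \in B$, put $c' = \pi(b) + c$ and $a' = (b + f(c) - f(c')) + a$. The term in parentheses lies in $A(N)$, and $N = \Mm\gen{c'}$. Thus $\tp(c'/\Mm)$ and $\tp(a'/\Mm\gen{c'})$ are $M$-definable. Since $b + f(c) + a = f(c') + a'$, the translate of $\tp(f(c) + a/\Mm)$ by $b$ is $M$-definable.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{proof}
The theorem will follow by induction from the next statement.

\begin{proposition} \label{step}
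  Let $G$ be an $M$-definable abelian group of dimension $n$ on which the height is unbounded. Then there is an $M$-definable subgroup $H$ with \textit{dfg} over $M$, such that $G/H$ is $M$-definably isomorphic to a definable group of dimension less than $n$.
\end{proposition}

Fix such a $G$. We choose a curve $\gamma$, a type $q$, and a function $s$.

\paragraph{The curve.}
Definable Skolem functions give an $M$-definable map $\gamma : \Mm^\times \to G$ with $\|\gamma(u)\| > v(u)$ for all $u$. It has finitely many discontinuities, so it is continuous on some $M$-definable punctured ball $B$ around $0$. If $u \in B^*$ and $\tp(u/\Mm)$ is definable, then
\begin{equation} \label{ends}
  \gamma(u) \text{ has no standard part} \iff u \text{ is infinitesimal over } \Mm.
\end{equation}
Indeed, if $u$ is infinitesimal then $\|\gamma(u)\| > \Gamma$, and Lemma~\ref{height}(1) applies. Otherwise $\st(u)$ exists by Lemma~\ref{one-types}(2) and lies in $B$, so $\gamma(u) \approx \gamma(\st(u))$.

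\paragraph{The type.}
Take $t_1, \ldots, t_n$ with each $t_j$ infinitesimal over $\Mm\gen{t_1,\ldots,t_{j-1}}$. Using a chart $\phi_i$ at $0$, put $\eps = \phi_i^{-1}(\phi_i(0) + (t_1,\ldots,t_n))$. Then $\eps \approx 0$ and $\dim(\eps/\Mm) = n$. Let $N = \Mm\gen{\eps}$, take $t$ infinitesimal over $N$, and put
\[ a = \eps + \gamma(t), \qquad q = \tp(a/\Mm). \]
By Lemma~\ref{one-types}(1) and transitivity, $\tp(\eps/\Mm)$ and $q$ are $M$-definable. In particular, everything in $\Mm\gen{a}$ has a definable type over $\Mm$.

\paragraph{The function.}
By definable Skolem functions, there is an $M$-definable map $\tau : G \to B$ such that $u = \tau(x)$ minimizes $\|x - \gamma(u)\|$ among $u \in B$. Let $r(x) = x - \gamma(\tau(x))$. For $g \in G$, comparison with $u = t$ gives
\[ \|r(g+a)\| \le \|g + \eps\| \le \|g\|. \]
By Lemma~\ref{height}(2), we may therefore define $s : G \to G$ by
\[ s(g) = \st \, r(g+a). \]
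We have $s(g) = y$ if and only if $q(x)$ contains the formula $r(g+x) - y \in V$ for every basic neighborhood $V$ of $0$. Hence \emph{$s$ is $M$-definable, and $s(g)$ depends only on the type $g+q$}.

\begin{lemma} \label{drop}
  $\dim s(G) < n$.
\end{lemma}
\begin{proof}
  Otherwise, take $g \in G$ with $\dim(s(g)/M) = n$. Let $b = r(g+a)$, so that $b \approx s(g)$. By Lemma~\ref{perturb}(2) for the pair $M \preceq \Mm$, we have $\dim(b/M) = n$. But $b \in M\gen{g+a}$ and $\dim(g+a/M) \le n$, so $g+a \in \acl(Mb) = M\gen{b}$. Write $g + a = f(b)$ with $f : G \to G$ definable over $M$. Lemma~\ref{perturb}(1) gives $g + a \approx f(s(g))$. Thus $\gamma(t) \approx f(s(g)) - g \in G$, contradicting (\ref{ends}).
\end{proof}

Let $D$ be the $M$-definable set $\{g - s(g) : g \in G\}$.

\begin{lemma} \label{near}
  If $d \in D$, then $d + \gamma(t) \approx \gamma(u)$ for some $u$ infinitesimal over $\Mm$.
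\end{lemma}
\begin{proof}
  Write $d = g - s(g)$, and let $u = \tau(g+a)$. Then
  \[ g + \gamma(t) \approx g + a = r(g+a) + \gamma(u) \approx s(g) + \gamma(u), \]
  so $d + \gamma(t) \approx \gamma(u)$. As $\gamma(t)$ has no standard part, neither does $\gamma(u)$. Since $\tp(u/\Mm)$ is definable, (\ref{ends}) shows that $u$ is infinitesimal over $\Mm$.
\end{proof}

\begin{lemma} \label{absorb}
  If $d \in D$, then $d + q$ is $M$-definable.
\end{lemma}
\begin{proof}
  For $c$ in the value group and $V$ a basic neighborhood of $0$, consider the statement
  \[ \exists u \in B \; \big( v(u) > c \ \text{ and } \ d + \gamma(t) - \gamma(u) \in V \big). \]
  By Lemma~\ref{near}, it holds for all $(c,V)$ from $\Mm$. Since $\tp(t/N)$ is $\varnothing$-definable, the set of $(c,V)$ from $N$ for which it holds is definable over $Md \subseteq \Mm$. As $\Mm \preceq N$, it holds for all $(c,V)$ from $N$. By saturation of $\Mm^*$, there is $u$ infinitesimal over $N$ such that
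  \[ \delta := d + \gamma(t) - \gamma(u) \approx_N 0. \]
  Put $\eps' = \eps + \delta$, so that
  \[ d + a = \eps' + \gamma(u). \]
  Now apply Lemma~\ref{perturb} to the pair $\Mm \preceq N$ and the points $\eps' \approx_N \eps$. By part (2), $\tp(\eps'/\Mm) = \tp(\eps/\Mm)$, which is $M$-definable. By part (3), $u$ is infinitesimal over $\Mm\gen{\eps'}$, so $\tp(u/\Mm\gen{\eps'})$ is $M$-definable as well. By transitivity, so is $\tp(d+a/\Mm) = d+q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
  Let $H$ be the group of periods of $s$:
  \[ H = \{h \in G : s(g+h) = s(g) \text{ for all } g \in G\}. \]
  It is $M$-definable. Since $s(g)$ depends only on $g+q$, the equality $d + q = d' + q$ implies $d - d' \in H$. The $M$-definable global types form a small set, so by Lemma~\ref{absorb} the set $D$ meets only a small number of cosets of $H$. By saturation it meets finitely many. Choose representatives $d_1, \ldots, d_k \in G(M)$ for these cosets, and define
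  \[ \sigma(g) = s(g) + d_j, \quad \text{where $j$ is the index with } g - s(g) \in d_j + H. \]
  Then $\sigma$ is $M$-definable, it is constant on each coset of $H$, and $\sigma(g) \in g + H$. Thus $\sigma$ identifies $G/H$ with the definable set $\sigma(G)$, under the operation $(x,y) \mapsto \sigma(x+y)$. This set is covered by $k$ translates of $s(G)$, so it has dimension less than $n$ by Lemma~\ref{drop}.

  It remains to check \textit{dfg}. If $h \in H$, then $h - s(0) = h - s(h) \in D$. Since $s(0) \in G(M)$, Lemma~\ref{absorb} shows that $h + q$ is $M$-definable. The $M$-definable map $\theta(x) = x - \sigma(x)$ sends $G$ to $H$ and commutes with translation by $H$. So $\theta_* q$ is a global type on $H$, and each of its translates $h + \theta_* q = \theta_*(h+q)$ is $M$-definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We show by induction on $\dim(G)$ that there is such a sequence in which $H$ has \textit{dfg} over $M$. If the height is bounded on $G$, as it is when $G$ is finite, take $H = 0$ and $C = G$ and apply Lemma~\ref{compact}.

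  Otherwise, Proposition~\ref{step} gives an $M$-definable exact sequence $0 \to H_1 \to G \to G_1 \to 0$ in which $H_1$ has \textit{dfg} over $M$ and $\dim(G_1) < \dim(G)$. By induction there is an $M$-definable exact sequence $0 \to H_2 \to G_1 \to C \to 0$ in which $H_2$ has \textit{dfg} over $M$, and $C$ is definably compact and has \textit{fsg}. The kernel $H$ of $G \to G_1 \to C$ is an extension of $H_2$ by $H_1$, so it has \textit{dfg} over $M$ by Lemma~\ref{ext}.
\end{proof}

\begin{remark}
  The term $\eps$ cannot be dropped from Lemma~\ref{absorb}. Take $G = (\Mm^2,+)$ and $\gamma(t) = (t^{-1},t^{-2})$ near $0$. The type of $\gamma(t)$ lies on a parabola, and its translate by $(0,\lambda)$ is not $M$-definable when $\lambda \notin M$. However, $(0,\lambda) + \gamma(t) \approx \gamma(u)$ for $u^{-1} = t^{-1} + \lambda t/2$, and $\eps$ absorbs the error. This is also where commutativity matters. Without it, moving $d$ past $\eps$ would replace $\eps$ by a conjugate, whose type need not be $M$-definable. We make no claim about the non-abelian results of \cite{PYZ, Z}.
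\end{remark}

\end{document}
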